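\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{maintheorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Wcal}{\mathcal{W}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\Ycal}{\mathcal{Y}}
\newcommand{\bfk}{\mathbf{k}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\eps}{\varepsilon}
\newcommand{\atot}{\alpha_{\mathrm{tot}}}

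\begin{document}
\title[Theta characteristics and three real curves]{Detecting the classes of theta characteristics on three real curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Jaramillo Puentes and Pirisi that, over the real numbers, certain Galois-Stiefel-Whitney classes on the moduli stacks of curves and of principally polarized abelian varieties are linearly independent. It consists in counting the real theta characteristics of three hyperelliptic curves. We also recover their formula for the restriction from the Brauer group of $\Mcal_3$ to that of $\Hcal_3$, using the splitting principle.
\end{abstract}
\maketitle

\section*{Introduction}

Di Lorenzo and Pirisi \cite{DLP24} showed that, away from the characteristic of the base field, the Brauer group of $\Mcal_3$ is generated by the constants and by one class of order two, built from the $28$ odd theta characteristics. Two of the questions they raised were settled by Jaramillo Puentes and Pirisi \cite{JPP25}: how this class restricts to the hyperelliptic locus $\Hcal_3$, and whether theta characteristics give nontrivial classes in higher genus.

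This note gives simpler proofs of both answers. Write $\Scal_g^-$, $\Scal_g^+$ and $\Scal_g$ for the \'etale covers of $\Mcal_g^{\rm ct}$ formed by the odd, the even and all theta characteristics. Write $\Wcal_g\to\Hcal_g$ for the Weierstrass divisor, and $(\Xcal_g)_2\to\Acal_g$ for the $2$-torsion of the universal abelian variety.

\begin{maintheorem}[{\cite[Thm.~1]{JPP25}}]\label{thm:pullback}
Over any field of characteristic different from $2$, the restriction $\Br(\Mcal_3)\to\Br(\Hcal_3)$ is injective, and it sends $\alpha_2(\Scal_3^-)$ to $\alpha_2(\Wcal_3)+\{-1\}\alpha_1(\Wcal_3)$.
\end{maintheorem}

\begin{maintheorem}[{\cite[Thm.~2]{JPP25}}]\label{thm:classes}
Over $\RR$, and for $g\geq3$, each of the following families is linearly independent over $\HH^\bullet(\RR,\ZZ/2\ZZ)$:
\begin{enumerate}
\item $1,\ \alpha_{2^{g-2}}(\Scal_g^-),\ \alpha_{2^{g-1}}(\Scal_g)$ in $\HH^\bullet(\Mcal_g^{\rm ct},\ZZ/2\ZZ)$;
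\item $1,\ \alpha_{2^{g-1}}((\Xcal_g)_2)$ in $\HH^\bullet(\Acal_g,\ZZ/2\ZZ)$.
\end{enumerate}
So are their pullbacks to $\Mcal_g$ and to $\Hcal_g$. On each of these stacks they remain independent as cohomological invariants, and also modulo the submodule generated by the classes of cycles of positive codimension.
\end{maintheorem}

The proof of Theorem \ref{thm:classes} in \cite{JPP25} uses a hyperelliptic curve over $\RR(a_1,\dots,a_g)$. It decomposes the algebra of theta characteristics into multiquadratic fields, finds the classes of these fields by a recursion on polynomials, and then takes $g$ successive residues. Later, Di Lorenzo \cite{DL25} found further invariants in genus three by showing that the torsor of level two structures is versal. He also suggested level structures as a way to generalize \cite{JPP25}, while warning that the computations may become too hard. We know of no other proof for all $g$.

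From \cite{JPP25} we keep the idea of testing on hyperelliptic curves, but we take three curves defined over $\RR$ itself. The classes of a real \'etale algebra depend on one integer, the number of its complex factors. The three steps above are therefore replaced by a single count (Lemma \ref{lm:count}), and the matrix of values is triangular. The same count gives the complements in \cite{JPP25} on total classes and on totally real fields, in a slightly stronger form.

Both ingredients are classical. Real theta characteristics were counted for all real curves by Gross and Harris \cite[Sec.~5]{GH81}; we prove the easy case we need. Evaluating unramified classes at real points goes back at least to Colliot-Th\'el\`ene and Parimala \cite{CTP90}; see \cite{BL26} for recent work. Our contribution is the observation that these suffice.

Theorem \ref{thm:pullback} is proved in Section \ref{sec:three}, from an identity in the cohomology of the symmetric group $\mathrm{S}_8$. The computation of $\Br(\Hcal_3)$ is not needed. Theorem \ref{thm:classes} is proved in Section \ref{sec:higher}, which does not depend on Section \ref{sec:three}.

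\subsection*{Notation}
The base field $\bfk$ has characteristic different from $2$. We write $\HH^\bullet(-)$ for \'etale cohomology with coefficients in $\ZZ/2\ZZ$. For a field $F$, the square class of $a\in F^*$ is $\{a\}\in\HH^1(F)$, and $\eps=\{-1\}$. Recall that $\{a\}^2=\eps\{a\}$ and that $\HH^\bullet(\RR)=\FF_2[\eps]$.

By $\Br$ we mean the part of the Brauer group of order prime to the characteristic of $\bfk$. This is the part treated in \cite{DLP24} and \cite{JPP25}, and we make no claim about $p$-primary torsion in characteristic $p$.

\section{Preliminaries}

\subsection{Cohomological invariants and the cycle map}\label{sec:inv}
Let $\Ycal$ be a smooth connected quotient stack over $\bfk$, such as $\Hcal_g$, $\Mcal_g$, $\Mcal_g^{\rm ct}$ or $\Acal_g$. A class $\beta\in\HH^\bullet(\Ycal)$ has a \emph{value} $y^*\beta\in\HH^\bullet(F)$ at each field-valued point $y\colon\Spec(F)\to\Ycal$. The cohomological invariant defined by $\beta$ is the collection of these values.

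The cycle map $\mathrm{CH}^j(\Ycal)\to\HH^{2j}(\Ycal)$ commutes with pullback. For smooth schemes see \cite[Cycle]{Del77}; for quotient stacks both sides are computed on the approximations of \cite{EG98}. Since $\mathrm{CH}^j(\Spec(\bfk))=0$ for $j>0$, the class of a cycle of positive codimension has value zero at every $\bfk$-point. Cycles of codimension zero only give multiples of $1$.

\subsection{Stiefel-Whitney classes}
A finite \'etale cover $\Scal\to\Ycal$ of degree $n$ corresponds to an $\mathrm{S}_n$-torsor, and so gives a ring map $\HH^\bullet(\mathrm{S}_n,\ZZ/2\ZZ)\to\HH^\bullet(\Ycal)$. The Galois-Stiefel-Whitney class $\alpha_i(\Scal)$ is the image of the Stiefel-Whitney class $w_i$ of the permutation representation $\RR^n$; see \cite[Sec.~25]{GMS03}. These classes commute with base change.

By the Whitney formula, $\atot=\sum_i\alpha_i$ is multiplicative on products of \'etale algebras over a field $F$. It takes the value $1$ on $F$ and $1+\{a\}$ on $F(\sqrt a)$. In particular
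\begin{equation}\label{eq:real}
\atot(\RR^t\times\CC^s)=(1+\eps)^s.
\end{equation}

\subsection{Theta characteristics}\label{sec:theta}
A smooth curve $C$ of genus $g$ has, geometrically, $2^{g-1}(2^g+1)$ even and $2^{g-1}(2^g-1)$ odd theta characteristics, and together they form a torsor under $\mathrm{Jac}(C)_2$ \cite{Mum71}. We write $S_C^+$, $S_C^-$ and $S_C$ for the fibers of $\Scal_g^+$, $\Scal_g^-$ and $\Scal_g$ at $C$. Fibers at singular curves will play no role.

Suppose that $C$ is hyperelliptic over an algebraically closed field. Let $W$ be its set of $2g+2$ Weierstrass points and $h$ the class of a fiber of $C\to\mathbb{P}^1$. For $T\subseteq W$ with $|T|\equiv g+1\pmod 2$, put
\[
\theta_T=\sum_{w\in T}w+\frac{g-1-|T|}{2}\,h .
\]
We use the following classical facts (\cite[Ch.~IIIa, Prop.~6.1]{Mum84}, \cite[Sec.~5.2]{Dol12}):
\begin{itemize}
\item the $\theta_T$ are exactly the theta characteristics of $C$;
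\item $\theta_T=\theta_{T'}$ if and only if $T'=T$ or $T'=W\smallsetminus T$;
\item $\theta_T$ is even if and only if $|T|\equiv g+1\pmod 4$.
\end{itemize}
If $C$ is defined over a subfield, the formula shows that $T\mapsto\theta_T$ is Galois equivariant.

\section{The case of genus three}\label{sec:three}

\subsection{Pairs of Weierstrass points}
We first compare the two covers of $\Hcal_3$ in \'etale cohomology.

\begin{prop}\label{prop:pairs}
In $\HH^2(\Hcal_3)$ we have $\alpha_2(\Scal_3^-)=\alpha_2(\Wcal_3)+\alpha_1(\Wcal_3)^2$.
\end{prop}

\begin{proof}
The rule $\{p,q\}\mapsto\mathcal{O}(p+q)$ maps the cover of unordered pairs of distinct Weierstrass points to $\Scal_3^-|_{\Hcal_3}$. It is bijective on geometric fibers by Section \ref{sec:theta}, so it is an isomorphism. Let $V$ and $P$ be the real permutation representations of $\mathrm{S}_8$ on eight letters and on their $28$ pairs. It is then enough to show that $w_2(P)=w_2(V)+w_1(V)^2$.

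The basis of monomials gives $\Sym^2V=V\oplus P$. By the splitting principle we may write $w(V)=\prod_{i=1}^8(1+t_i)$. Then, up to terms of degree at least three,
\begin{align*}
w(V)\,w(P)=\prod_{i<j}(1+t_i+t_j)
&=1+7\sum_i t_i+21\sum_i t_i^2+48\sum_{i<j}t_it_j\\
&=1+w_1(V)+w_1(V)^2 .
\end{align*}
Here $21=\binom72$ and $48=7^2-1$, because each variable occurs in seven factors and two variables share exactly one factor. Degree one gives $w_1(P)=0$, and degree two then gives the claim.
\end{proof}

\subsection{Restriction of Brauer classes}
We use two earlier results, which are also inputs of \cite{JPP25}. The first is that a Brauer class on a smooth quotient stack is determined by its values at field-valued points \cite{DLP21}. The second, needed only for injectivity, is the main theorem of \cite{DLP24}:
\[
\Br(\Mcal_3)=\Br(\bfk)\oplus\ZZ/2\ZZ\cdot\alpha_2(\Scal_3^-).
\]

\begin{proof}[Proof of Theorem \ref{thm:pullback}]
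The classes $\alpha_1(\Wcal_3)^2$ and $\eps\,\alpha_1(\Wcal_3)$ have the same values, so they agree in $\Br(\Hcal_3)$. The formula now follows from Proposition \ref{prop:pairs}.

Suppose that $c+n\,\alpha_2(\Scal_3^-)$ vanishes on $\Hcal_3$, with $c\in\Br(\bfk)$ and $n\in\ZZ/2\ZZ$. Evaluate it at the curve
\[
y^2=(x^2-a)(x^2-b)(x^4-1)
\]
over the rational function field $F=\overline{\bfk}(a,b)$. The Weierstrass algebra is $F(\sqrt a)\times F(\sqrt b)\times F^4$, and both $c$ and $\eps$ vanish over $F$, so the value is $n\{a\}\{b\}$. The class $\{a\}\{b\}$ has nonzero residue $\{b\}$ along $a=0$, hence $n=0$. Evaluating at the curve $y^2=x^8-1$ over $\bfk$ then gives $c=0$.
\end{proof}

\section{Real curves of higher genus}\label{sec:higher}

\subsection{The test curves}
Let $\bfk=\RR$ and $g\geq3$. For $0\leq r\leq g$, let $C_r$ be the hyperelliptic curve of genus $g$ with affine equation
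\[
y^2=\prod_{j=1}^{r}(x^2+j^2)\prod_{j=1}^{2g+1-2r}(x-j).
\]
We call a theta characteristic \emph{real} if complex conjugation fixes it.

\begin{lm}\label{lm:count}
The curve $C_r$ has $2^{2g-r}$ real theta characteristics. If $r\geq1$, exactly half of them are odd.
\end{lm}

\begin{proof}
The Weierstrass points are the roots of the right hand side and the real point $\infty$. Exactly one of $T$ and $W\smallsetminus T$ avoids $\infty$. So each theta characteristic is $\theta_T$ for a unique set $T$ of roots with $|T|\equiv g+1\pmod2$, and it is real if and only if $T$ is stable under conjugation.

Such a stable set consists of any collection of the $r$ conjugate pairs, together with a subset of prescribed parity of the $2g+1-2r$ real roots. This gives $2^r\cdot2^{2g-2r}$ choices. If $r\geq1$, adding or removing the pair $\{\pm\sqrt{-1}\}$ is an involution on these sets. It changes $|T|$ by two, so it exchanges even and odd characteristics.
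\end{proof}

Set $d=2^{g-2}$ and $m_r=2^g-2^{g-r}$. On $C_0$ every theta characteristic is real, so $S_{C_0}^+$, $S_{C_0}^-$ and $S_{C_0}$ have total class $1$. For $r\geq1$, the number of conjugate pairs in $S_{C_r}^{\pm}$ is
\[
\tfrac12\bigl(2^{g-1}(2^g\pm1)-2^{2g-r-1}\bigr)=d\,(m_r\pm1).
\]
As $d$ is a power of two, \eqref{eq:real} gives
\begin{equation}\label{eq:values}
\atot(S_{C_r}^\pm)=(1+\eps^{d})^{m_r\pm1},\qquad
\atot(S_{C_r})=(1+\eps^{2d})^{m_r}\qquad(1\leq r\leq g).
\end{equation}

\subsection{Independence of the classes}
Only $C_0$, $C_1$ and $C_g$ are needed for the main theorem.

\begin{proof}[Proof of Theorem \ref{thm:classes}]
The integer $m_1=2^{g-1}$ is even and $m_g=2^g-1$ is odd. By \eqref{eq:values}, the classes in (1) take the following values:
\[
\begin{array}{c|ccc}
 & 1 & \alpha_{d}(\Scal_g^-) & \alpha_{2d}(\Scal_g)\\ \hline
C_0 & 1 & 0 & 0\\
C_1 & 1 & \eps^{d} & 0\\
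C_g & 1 & 0 & \eps^{2d}
\end{array}
\]
Since $\FF_2[\eps]$ is a domain, every nontrivial linear combination of these classes has a nonzero value at one of the three curves.

Each $C_r$ has a real theta characteristic, so the torsor $S_{C_r}$ is isomorphic to $\mathrm{Jac}(C_r)_2$ over $\RR$. The values of $\alpha_{2d}((\Xcal_g)_2)$ at the three Jacobians are thus given by the last column, and the same conclusion holds for the classes in (2).

The three curves are real points of $\Hcal_g$, and they map to real points of each stack in the chain
\[
\Hcal_g\to\Mcal_g\to\Mcal_g^{\rm ct}\to\Acal_g .
\]
So a nontrivial combination has a nonzero value at a real point of each of these stacks on which it is defined. It is therefore nonzero both as a class and as a cohomological invariant. By Section \ref{sec:inv}, it does not lie in the submodule generated by cycles of positive codimension.
\end{proof}

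\begin{rmk}
The other test curves give more. For $r\geq1$, the first term of positive degree in $\atot(S_{C_r})$ is $\eps^{2^{2g-1-r}}$. Hence the $g+1$ classes
\[
1,\ \alpha_{2^{2g-2}}(\Scal_g),\ \alpha_{2^{2g-3}}(\Scal_g),\ \dots,\ \alpha_{2^{g-1}}(\Scal_g)
\]
have a triangular matrix of values at $C_0,\dots,C_g$, with nonzero diagonal. They are independent in all the senses of Theorem \ref{thm:classes}, and so are the corresponding classes of $(\Xcal_g)_2$ on $\Acal_g$.
\end{rmk}

\subsection{Total classes and other base fields}
It is also shown in \cite[Sec.~3.3]{JPP25} that $1$ and $\atot(\Scal_g^-)$, together with either $\atot(\Scal_g^+)$ or $\atot(\Scal_g)$, are independent. We can treat the four classes at once.

\begin{prop}\label{prop:total}
The conclusions of Theorem \ref{thm:classes} hold for the family
\[
1,\quad \atot(\Scal_g^-),\quad \atot(\Scal_g^+),\quad \atot(\Scal_g).
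\]
\end{prop}

\begin{proof}
Suppose that the combination with coefficients $x_0,x_1,x_2,x_3\in\FF_2[\eps]$ vanishes at $C_0,C_1,C_2,C_3$. As before, it suffices to show that all $x_i$ are zero. Put $u=1+\eps^d$. By \eqref{eq:values}, the polynomial
\[
x_0+(x_1+x_2u^2)Z+x_3u^2Z^2
\]
has the three distinct roots $u^{m_r-1}$, $r=1,2,3$, in the domain $\FF_2[\eps]$. Hence $x_0=x_3=0$ and $x_1=x_2u^2$. The value at $C_0$ gives $x_1=x_2$. Since $u^2\neq1$, both vanish.
\end{proof}

Finally, let $\bfk$ be any field that admits an ordering, for instance a totally real field or a purely transcendental extension of one. Restriction to a real closure shows that $\eps$ generates a polynomial subring of $\HH^\bullet(\bfk)$. The localization $\Lambda=\HH^\bullet(\bfk)\otimes_{\FF_2[\eps]}\FF_2(\eps)$ is therefore a nonzero ring. As $\HH^\bullet(\bfk)$ may have zero divisors, we measure ranks over $\Lambda$.

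\begin{cor}
Over such a field $\bfk$, take $n$ members of one of the families in Theorem \ref{thm:classes} or Proposition \ref{prop:total}. The $\HH^\bullet(\bfk)$-module of cohomological invariants that they generate has rank $n$, in the sense that it becomes free of rank $n$ over $\Lambda$. No member other than $1$ lies in the $\HH^\bullet(\bfk)$-submodule generated by the image of the cycle map.
\end{cor}

\begin{proof}
The curves $C_r$ are defined over $\mathbb{Q}$, and their Weierstrass points over $\mathbb{Q}(\sqrt{-1})$. So \eqref{eq:real}, Lemma \ref{lm:count} and \eqref{eq:values} hold with $\bfk(\sqrt{-1})/\bfk$ in place of $\CC/\RR$. The three families therefore have the same square matrices of values as over $\RR$, at $(C_0,C_1,C_g)$, $(C_0,C_g)$ and $(C_0,C_1,C_2,C_3)$ respectively. We have seen that these matrices have trivial kernel over $\FF_2[\eps]$, so they are invertible over $\FF_2(\eps)$, and hence over $\Lambda$. Thus if a combination vanishes at the test curves, all its coefficients map to zero in $\Lambda$. This proves the first claim. The second follows from Section \ref{sec:inv}, because $1\neq0$ in $\Lambda$.
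\end{proof}

\end{document}
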